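\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathcal A}
\newcommand{\tU}{\widetilde U}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

\title[General utility maximization with constraints and unbounded payoffs]{General utility maximization with convex constraints and unbounded payoffs:\\ Necessary and sufficient conditions, and applications to indifference valuation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper studies utility maximization for a general utility function on the real line, under closed convex portfolio constraints, with an unbounded random endowment and an unbounded market price of risk. Hu, Liang and Tang solved the problem for exponential utility, a bounded market price of risk and an exponentially integrable endowment, and left the general case open. We require of the endowment only that some strategy keeps the expected utility above $-\infty$ for every initial capital. Under an elasticity condition on the utility, we prove that a finite entropy condition is necessary and sufficient for an optimal strategy to exist. This strategy is given by a projection formula in terms of the unique regular solution of a coupled forward-backward stochastic differential equation. The elasticity condition is itself necessary for the theorem, and it is strictly stronger than reasonable asymptotic elasticity. As an application, we find the limits of the exponential indifference price for small and large risk aversion under arbitrary closed convex constraints, which settles another question of the same authors.

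\medskip
\noindent\textit{Keywords}: Utility maximization, convex constraints, unbounded payoff, forward-backward SDE, finite entropy condition, asymptotic elasticity, utility indifference valuation.

\medskip
\noindent\textit{Mathematics Subject Classification (2020)}: 91G10, 91G80, 60H10, 60H30.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about an investor who trades under a \emph{closed convex constraint} and pays an \emph{unbounded} amount $F$ at maturity. Preferences are described by a \emph{general} utility function $U$ on the real line, and the market price of risk $\theta$ need not be bounded. We ask when an optimal strategy exists, and which equation characterizes it.

For $U(w)=-e^{-\alpha w}$ and bounded $F$ and $\theta$, the answer is a quadratic backward stochastic differential equation (BSDE). It was found by Rouge and El Karoui \cite{RE} for cones and by Hu et al.~\cite{HIM} for closed sets. Using the theory of unbounded solutions of Briand and Hu \cite{BH} and Delbaen et al.~\cite{DHR}, Hu, Liang and Tang \cite[Theorem 4.2]{HLT} extended it, for closed convex sets and bounded $\theta$, to payoffs with
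\begin{equation}\label{HLT}
E[e^{p\alpha F^+}]<\infty,\qquad E[e^{\eps F^-}]<\infty\qquad\text{for some }p>1,\ \eps>0.
\end{equation}
They regard $E[e^{\alpha F}]<\infty$ as the minimal requirement and suggest that $p>1$ might be relaxed. The critical-case theorem of \cite{DHR2} needs a strongly convex generator, which excludes unbounded constraint sets. Even $p=1$ excludes a call written on a Black--Scholes stock.

For other utilities the optimal strategy depends on wealth. Horst et al.~\cite{HHIRZ} derived a coupled forward-backward system (FBSDE) for bounded $F$ and subspace constraints. Fromm and Imkeller \cite{FI} solved it in a Markovian setting, for a class of utilities with risk aversion bounded above and below. The case of unbounded $F$ and closed convex constraints is posed as an open problem in \cite[Chapter 9, (ii)]{HLT}.

Without constraints, existence on the real line goes back to Schachermayer \cite{S01}. He showed that \emph{reasonable asymptotic elasticity} is the exact condition on $U$ when there is no endowment, following the half-line result of Kramkov and Schachermayer \cite{KS}. Owen and \v Zitkovi\'c \cite{OZ} allow endowments lying between two hedgeable claims. Biagini et al.~\cite{BFG} and Biagini and \v Cern\'y \cite{BC20} use Orlicz spaces. R\'asonyi \cite{R} gives a primal existence proof for endowments that are integrable under all finite entropy martingale measures, and allows constraints on terminal wealth. Convex constraints on the portfolio are treated, for utilities on the half-line, by Cvitani\'c and Karatzas \cite{CK} and Larsen and \v Zitkovi\'c \cite{LZ}.

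We now describe our contributions.

In \textbf{Section \ref{sec:main}} we solve the open problem above. We assume only that $\int_0^T|\theta_t|^2dt<\infty$ a.s.\ and that some strategy keeps the expected utility above $-\infty$ for every initial capital. For exponential utility the second assumption just says that the value is not $-\infty$. The utility is required to satisfy
\begin{equation}\tag{E}\label{E}
|U(a)|\le c_0\big(1+|U(b)|+U'(b)\big)\quad\text{whenever}\quad \tfrac12\le \frac{U'(a)}{U'(b)}\le2,
\end{equation}
for some constant $c_0\ge1$. Theorem \ref{thm:main} shows that three statements are equivalent: a \emph{finite entropy condition}, existence of an optimal strategy, and existence of a regular solution of the FBSDE. The strategy and the regular solution are unique. In particular, the conclusion of \cite[Theorem 4.2]{HLT} holds without exponential moments and without a bound on $\theta$ (Corollary \ref{cor:exp}). When $\theta$ is bounded, (\ref{HLT}) holds, and risk aversion lies between a positive constant and $\alpha$, we also obtain well-posedness in the solution space of \cite{HLT} (Theorem \ref{thm:space}).

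Condition (\ref{E}) cannot be weakened: Theorem \ref{thm:sharp} gives a counterexample for \emph{every} utility that violates it. Reasonable asymptotic elasticity suffices under the analogue of $p>1$ in (\ref{HLT}). Without this extra integrability it does not suffice, even for one driftless stock and no constraint.

The proof starts from the optimization problem. Condition (\ref{E}) makes the utilities along any maximizing sequence uniformly integrable. A switching argument, taken from Delbaen and Schachermayer \cite{DS}, shows that the strategies themselves converge, and the FBSDE is the first order condition for the limit. Optimal strategies are also constructed from maximizing sequences, by other arguments, in \cite{BC20,R}.

In \textbf{Section \ref{sec:price}} we study the exponential indifference price as $\alpha\to0$ and $\alpha\to\infty$. The limits are known for subspaces and cones \cite{DGR,HLT,MS,RE}. General closed convex sets are left open in \cite[Chapter 9, (iii)]{HLT}, because the scaling property of the BSDE is lost. We show that the first limit is the expectation under the minimal entropy measure of the \emph{recession cone} of the constraint. The second is the superreplication price for the constraint itself.

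Section \ref{sec:model} sets up the model and Section \ref{sec:fbsde} introduces the FBSDE. Sections \ref{sec:main} and \ref{sec:price} contain the main results, and Section \ref{sec:end} concludes.

\section{The optimal investment model}\label{sec:model}

\subsection{Preliminaries}
Let $B$ be an $m$-dimensional Brownian motion on $[0,T]$ with augmented natural filtration $(\mathcal F_t)$, and write $E_t=E[\,\cdot\,|\mathcal F_t]$. Let $L^2[0,T]$ be the set of predictable processes with a.s.\ square integrable paths. The market has a bond with zero interest and $d\le m$ stocks,
\[
dS^i_t/S^i_t=\mu^i_t\,dt+\sigma^i_t\,dB_t,
\]
where $\sigma_t\sigma_t^{tr}$ is invertible. We assume that $\sigma$ and $\theta=\sigma^{tr}(\sigma\sigma^{tr})^{-1}\mu$ belong to $L^2[0,T]$.

The vector $\pi_t$ of amounts invested must lie in a closed convex set $\mathcal C_t\ni0$, which may be random. We work with $\phi_t=\sigma_t^{tr}\pi_t$, which determines $\pi_t$ and lies in the closed convex set $K_t=\sigma_t^{tr}\mathcal C_t$. We assume that $\Proj_{K_t}(z)$ is predictable for each $z$, as it is when $\mathcal C$ is constant. Let $\delta_t(v)=\sup_{k\in K_t}k^{tr}v\in[0,\infty]$. For $k\in K_t$ and $r>0$,
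\begin{equation}\label{normal}
k=\Proj_{K_t}(k+rv)\iff k^{tr}v=\delta_t(v).
\end{equation}

A \emph{strategy} is a process $\phi\in L^2[0,T]$ with $\phi_t\in K_t$, $dt\otimes d\PP$-a.e. The payoff $F$ is any real $\mathcal F_T$-measurable random variable. For initial capital $x$, the gains, wealth and net position are
\[
G^\phi_t=\int_0^t\phi_s^{tr}(dB_s+\theta_sds),\qquad X^\phi=x+G^\phi,\qquad W^\phi=X^\phi_T-F.
\]
We write $\phi^n\to\phi$ if $\int_0^T|\phi^n_t-\phi_t|^2dt\to0$ in probability. The strategies are complete for this convergence, and it implies $\sup_t|G_t^{\phi^n}-G_t^\phi|\to0$ in probability. For a stopping time $\tau$ with values in $[0,T]\cup\{\infty\}$, the strategy $\phi\oplus_\tau\psi$ equals $\phi$ up to $\tau$ and $\psi$ afterwards.

Constants $C$ may change from line to line. We often use that a local supermartingale whose negative part is of Class (D) is a supermartingale.

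\subsection{Utility functions}
A \emph{utility function} is a $U\in C^3(\R)$ with $U'>0$, $U''<0$, $U'(-\infty)=\infty$ and $U'(\infty)=0$. Put
\begin{gather*}
I=(U')^{-1},\qquad \tU(y)=\sup_w\,(U(w)-wy),\qquad \rho=1+|U|+U',\\
\Delta(a,b)=U\Big(\frac{a+b}2\Big)-\frac{U(a)+U(b)}2\ge0.
\end{gather*}
Following \cite{S01}, $U$ has reasonable asymptotic elasticity if, after adding a constant so that $U(\infty)>0$,
\begin{equation}\tag{RAE}\label{RAE}
\limsup_{w\to\infty}\frac{wU'(w)}{U(w)}<1<\liminf_{w\to-\infty}\frac{wU'(w)}{U(w)}.
\end{equation}
In that case there is $c_1\ge1$ with
\begin{equation}\label{rae}
|U(w)|\le c_1\big(1+|U(w)-wU'(w)|\big),\qquad w\in\R.
\end{equation}

\begin{remark}\label{rem:E}
Condition (\ref{E}) holds if $(U')^2\le C|U''|\rho$, because $\ln\rho$ is then a Lipschitz function of $\ln U'$. This covers all utilities with risk aversion $-U''/U'$ bounded away from zero, and those for which $U'$ is a power of $|w|$ near each of $\pm\infty$.
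\end{remark}

\begin{lemma}\label{lem:gap}
(i) If (\ref{E}) holds, there are constants $C,\ell>0$ such that for all $a,b\in\R$,
\begin{equation}\label{gap}
|U(a)|\le C\big(1+|U(b-\ell)|+|U(b+\ell)|+\Delta(a,b)\big).
\end{equation}
Moreover, (\ref{RAE}) holds.

(ii) If (\ref{RAE}) holds and $0<\eps<1$, then (\ref{gap}) holds with $\ell$ replaced by $\eps(1+|b|)$, and with $C$ depending on $\eps$.
\end{lemma}

\begin{proof}
Put $h=U(a)-U(b)$, $\Delta=\Delta(a,b)$, $w_s=b+s(a-b)$ and $g(s)=U(w_s)-U(b)-sh$. It suffices to bound $|h|$. The function $g$ is concave on $[0,1]$, with $g(0)=g(1)=0$ and $g(1/2)=\Delta$. Hence
\begin{equation}\label{g}
0\le g\le2\Delta,\qquad |g'(s)|\le\frac{2\Delta}{s\wedge(1-s)},\qquad (a-b)U'(w_s)=h+g'(s).
\end{equation}

(i) Take $\ell=16c_0$ and $s=1/(8c_0)$. The claim is clear if $|a-b|\le\ell$ or $|h|\le6\Delta/s$. Otherwise, by (\ref{g}), both $(a-b)U'(w_s)$ and $(a-b)U'(w_{1/2})$ lie between $2h/3$ and $4h/3$. So $U'(w_s)\le4|h|/(3\ell)$, and (\ref{E}) applies to the pair $(w_{1/2},w_s)$. This gives
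\[
\frac{|h|}2-|U(b)|-\Delta\le|U(w_{1/2})|\le c_0\big(1+|U(b)|+2\Delta\big)+\frac{|h|}8+\frac{|h|}{12},
\]
which proves (\ref{gap}).

Now take $b=0$ and use $2\Delta(a,0)\le U(a)-aU'(a)-U(0)$. We get $U(a)-aU'(a)\ge|U(a)|/C-C$. This yields (\ref{RAE}) at each end where $|U|\to\infty$. If $U$ is bounded above, then $aU'(a)\to0$ as $a\to\infty$, and the condition at $+\infty$ is automatic.

(ii) If $|a-b|\le4c_1(1+|b|)$, take $s=\eps/(4c_1)$. Then $|w_s-b|\le\eps(1+|b|)$ and $s|h|\le|U(w_s)|+|U(b)|+2\Delta$, as required. Otherwise let $w=w_{1/2}$. By (\ref{g}), $wU'(w)=(\frac12+\frac b{a-b})(h+g'(\frac12))$. Therefore (\ref{rae}) gives
\[
\frac{|h|}2-|U(b)|-\Delta\le|U(w)|\le c_1\big(1+|U(b)|+7\Delta\big)+\frac{|h|}4.\qedhere
\]
\end{proof}

\subsection{Unbounded payoffs}
Let $\A_b$ be the set of strategies whose gains process is bounded below by a constant. The \emph{value function} is
\begin{equation}\label{value}
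V(x)=\sup_{\phi\in\A_b}E[U(W^\phi)],
\end{equation}
where an expectation is $-\infty$ if the negative part is not integrable. Let
\[
\A_0=\big\{\phi\in\A_b:\ E[U(c+G^\phi_T-F)^-]<\infty\text{ for all }c\in\R\big\}.
\]

\begin{assumption}\label{ass}
The set $\A_0$ is not empty.
\end{assumption}

\begin{remark}
If $U'\le C(1+|U|)$, as for exponential utility, then $U(w-c)^-\le e^{Cc}(1+U(w)^-)$ for $c\ge0$. Assumption \ref{ass} is then equivalent to $V(0)>-\infty$. For exponential utility it holds if $E[e^{\alpha F}]<\infty$. For any $U$ it holds if $F$ is superreplicable, for example if $F$ is a call on a stock of which one share may be held.

If $U'/(1+|U|)$ is unbounded, finiteness of $V$ at one point is not enough. Take $K=\{0\}$ and $F$ with $E|U(-F)|<\infty=E[U'(-F)]$. Then $V(0)$ is finite, but by Lemma \ref{lem:M} below the FBSDE has no solution for $x=0$.
\end{remark}

We record some consequences of Assumption \ref{ass}. The set $\A_0$ is convex. For a strategy $\psi$ and a constant $c$,
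\begin{equation}\label{stable}
\phi,\phi'\in\A_0,\quad G^\psi\ge G^\phi\wedge G^{\phi'}-c\quad\Longrightarrow\quad\psi\in\A_0.
\end{equation}
Let $\phi\in\A_b$ have $E[U(W^\phi)]>-\infty$, let $\phi^0\in\A_0$, and put $\phi^\eps=(1-\eps)\phi+\eps\phi^0$. Then
\[
U(W^{\phi^\eps}+c)\ge(1-\eps)U(W^\phi)+\eps U(W^{\phi^0}+c/\eps).
\]
So $\phi^\eps\in\A_0$, and the supremum in (\ref{value}) may be taken over $\A_0$. The function $V$ is concave and never equals $-\infty$. If it is finite at one point, it is thus finite everywhere, and $U(W^\phi+c)\in L^1$ for all $\phi\in\A_0$ and $c\in\R$.

\begin{definition}[{\bf Finite entropy condition}]
This condition holds if there is an integrable $\mathcal F_T$-measurable $\eta>0$ such that
\begin{equation}\tag{FE}\label{FE}
\sup_{\phi\in\A_0}E\big[\tU(\eta)+\eta(G^\phi_T-F)\big]<\infty.
\end{equation}
\end{definition}

The expectations are well defined, since the integrand dominates $U(G^\phi_T-F)$. The condition does not involve $x$. Section \ref{sec:dual} expresses it through equivalent probability measures.

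\subsection{The admissible strategies}
The supremum in (\ref{value}) is usually not attained in $\A_b$. As in \cite{S01,BC11}, we admit strategies that can be approximated.

\begin{definition}[{\bf Admissible strategies with constraints $\A(x)$}]
A strategy $\phi$ belongs to $\A(x)$ if there are $\phi^n\in\A_0$ such that $\phi^n\to\phi$ and $U(W^{\phi^n})\to U(W^\phi)$ in $L^1$.
\end{definition}

Every $\phi\in\A(x)$ has finite expected utility, at most $V(x)$. A \emph{maximizing sequence} is a sequence in $\A_0$ whose expected utilities tend to $V(x)$. Our problem is the following.

\emph{Find an optimal strategy, that is, $\phi^\star\in\A(x)$ with $E[U(W^{\phi^\star})]=V(x)$.}

\section{Preliminaries on the forward-backward system}\label{sec:fbsde}

Let $r=-U'/U''$ and $\kappa=-U'''/U''$. The constrained form of the system of \cite{HHIRZ} is
\begin{equation}\label{fbsde}
\left\{\begin{aligned}
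X_t&=x+\int_0^t\phi_s^{tr}(dB_s+\theta_sds),\qquad \phi_s=\Proj_{K_s}\big(Z_s+r(X_s-Y_s)\theta_s\big),\\
Y_t&=F+\int_t^T\Big(\tfrac12\kappa(X_s-Y_s)|Z_s-\phi_s|^2-\phi_s^{tr}\theta_s\Big)ds-\int_t^TZ_s^{tr}dB_s.
\end{aligned}\right.
\end{equation}
A solution consists of continuous adapted processes $X,Y$ and of $Z\in L^2[0,T]$. The process $\phi$ is then a strategy. For $U(w)=-e^{-\alpha w}$ we have $\kappa=1/r=\alpha$. The second equation then becomes the BSDE of \cite{HIM,HLT}, with generator
\begin{equation}\label{driver}
f(t,z)=\frac\alpha2\operatorname{dist}^2_{K_t}\Big(z+\frac{\theta_t}\alpha\Big)-z^{tr}\theta_t-\frac{|\theta_t|^2}{2\alpha}.
\end{equation}

\begin{lemma}\label{lem:M}
Let $\phi$ be a strategy and $X=X^\phi$. The formula $M=U'(X-Y)$ is a bijection between the solutions of (\ref{fbsde}) with strategy $\phi$ and the positive local martingales $M=M_0\mathcal E(\int q^{tr}dB)$ such that
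\begin{equation}\label{foc}
M_T=U'(W^\phi),\qquad \phi_t^{tr}(\theta_t+q_t)=\delta_t(\theta_t+q_t)\quad dt\otimes d\PP\text{-a.e.}
\end{equation}
For such $M$ and any strategy $\psi$, the process $M(X^\psi-X)$ is a local supermartingale.
\end{lemma}

\begin{proof}
The backward equation says that $w=X-Y$ satisfies $w_T=W^\phi$ and
\[
dw=(\phi-Z)^{tr}dB+\tfrac12\kappa(w)|Z-\phi|^2dt.
\]
Apply It\^o's formula to $U'(w)$ and, conversely, to $I(M)$. It shows that these dynamics are equivalent to $dM=Mq^{tr}dB$ with $Z=\phi+r(w)q$. Then $Z+r(w)\theta=\phi+r(w)(\theta+q)$, so by (\ref{normal}) the projection formula is equivalent to the second identity in (\ref{foc}). Finally, the drift of $M(X^\psi-X)$ is $M(\psi-\phi)^{tr}(\theta+q)\le0$.
\end{proof}

Doubling strategies produce spurious solutions even of linear BSDEs, so uniqueness needs a condition of Class (D) type.

\begin{definition}[{\bf Regular solutions}]
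A solution of (\ref{fbsde}) is \emph{regular} if $\phi\in\A(x)$, and if $M$ and $M(X-X^\psi)^+$ are of Class (D) for each $\psi\in\A_0$.
\end{definition}

If $0\in\A_0$, the Class (D) requirement just says that $U'(X-Y)(1+X^+)$ is of Class (D). For a regular solution, $M$ is a martingale and each $M(X^\psi-X)$, $\psi\in\A_0$, is a supermartingale.

\section{Utility maximization with unbounded payoffs}\label{sec:main}

\subsection{Existence, uniqueness and characterization}

\begin{theorem}\label{thm:main}
Suppose that (\ref{E}) and Assumption \ref{ass} hold, and let $x\in\R$. The following are equivalent.
\begin{itemize}
\item[(a)] The finite entropy condition (\ref{FE}) holds.
\item[(b)] There is an optimal strategy $\phi^\star$.
\item[(c)] The system (\ref{fbsde}) has a regular solution $(X,Y,Z)$.
\end{itemize}
If $U(\infty)=\infty$, they are also equivalent to $V(x)<\infty$. When they hold, $\phi^\star$ and the regular solution are unique, every maximizing sequence converges to $\phi^\star$, and
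\begin{equation}\label{formula}
\sigma_t^{tr}\pi_t^\star=\phi^\star_t=\Proj_{K_t}\big(Z_t+r(X_t-Y_t)\theta_t\big),\qquad V'(x)=U'(x-Y_0).
\end{equation}

The same conclusions hold if the hypotheses are replaced by (\ref{RAE}) and
\begin{equation}\label{super}
E[U(-pF^+)]>-\infty\quad\text{for some }p>1.
\end{equation}
\end{theorem}

\begin{proof}
We use three lemmas, which are proved afterwards. By concavity, (\ref{super}) implies
\begin{equation}\label{super2}
E[U(-p'F^+-c)]>-\infty\qquad\text{for }1\le p'<p,\ c\in\R.
\end{equation}
So Assumption \ref{ass} holds under either set of hypotheses.

(a)$\Rightarrow$(b). Fenchel's inequality gives $V(x)<\infty$. Let $(\phi^n)$ be any maximizing sequence and $W_n=W^{\phi^n}$. By (\ref{FE}), the nonnegative variables $\tU(\eta)+\eta W_n-U(W_n)$ are bounded in $L^1$. As $|w|\to\infty$, we have $\tU(y)+yw-U(w)\to\infty$, uniformly for $y$ in compact subsets of $(0,\infty)$. Hence $(W_n)$ is bounded in probability.

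By Lemma \ref{lem:UI}, $E[\Delta(W_n,W_k)]\to0$ and $(U(W_n))$ is uniformly integrable. The function $\Delta$ is bounded away from zero on compact sets that avoid the diagonal. So $W_n$ converges in probability to a finite $W$, and $U(W_n)\to U(W)$ in $L^1$, with $E[U(W)]=V(x)$. By (\ref{stable}), Lemma \ref{lem:switch} applies. Thus $\phi^n$ converges to a strategy with net position $W$, which is optimal.

If $U(\infty)=\infty$ and $V(x)<\infty$, then Lemma \ref{lem:UI} alone shows that $(W_n)$ is bounded in probability. The same argument gives (b).

(b)$\Rightarrow$(c),(a). By Lemma \ref{lem:foc}, $\phi^\star$ is the strategy of a regular solution and (\ref{formula}) holds. With $\eta=M_T$ and $\psi\in\A_0$,
\[
E\big[\tU(\eta)+\eta W^\psi\big]=E\big[U(W^{\phi^\star})+M_T(X_T^\psi-X_T)\big]\le V(x),
\]
which gives (\ref{FE}).

(c)$\Rightarrow$(b). Let $\phi$ be the strategy of a regular solution. For $\psi\in\A_0$, concavity gives $U(W^\psi)\le U(W^\phi)+M_T(X^\psi_T-X_T)$. The last term has nonpositive expectation, so $\phi$ is optimal.

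For uniqueness, interlace the approximating sequences of two optimal strategies. The result is a maximizing sequence, so it converges and the two strategies agree. A regular solution therefore has $X=X^{\phi^\star}$ and $M_t=E_t[U'(W^{\phi^\star})]$. These determine it by Lemma \ref{lem:M}.
\end{proof}

The elasticity conditions enter only through the first lemma.

\begin{lemma}\label{lem:UI}
Assume either set of hypotheses of Theorem \ref{thm:main}, and $V(x)<\infty$. Let $W_n$ be the net positions of a maximizing sequence. Then $E[\Delta(W_n,W_k)]\to0$ as $n,k\to\infty$, and $(U(W_n))$ is uniformly integrable.
\end{lemma}

\begin{proof}
Since $\A_0$ is convex,
\[
E[\Delta(W_n,W_k)]\le V(x)-\tfrac12E[U(W_n)+U(W_k)]\longrightarrow0.
\]
We claim that there are $\xi_k\in L^1$ and a constant $C$ with
\begin{equation}\label{dom}
|U(W_n)|\le\xi_k+C\Delta(W_n,W_k)\qquad\text{for all }n,k.
\end{equation}
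This gives uniform integrability, because for a fixed large $k$ the last term is small in $L^1$, uniformly in $n\ge k$.

Under (\ref{E}), the claim follows from Lemma \ref{lem:gap}(i), as $U(W_k\pm\ell)\in L^1$. Under (\ref{RAE}) and (\ref{super}), use Lemma \ref{lem:gap}(ii) with $1+\eps<p\wedge2$. For some constant $c$ depending on $k$, the variables $U(W_k\pm\eps(1+|W_k|))$ lie between $U(-(1+\eps)F^+-c)$ and $U(2W_k^++1)\le2U(W_k^+)-U(-1)$. Both bounds are integrable, the first by (\ref{super2}).
\end{proof}

\begin{lemma}\label{lem:switch}
Let $\phi^n$ be strategies with gains $G^n$ and net positions $W_n$. Suppose that $W_n\to W$ in probability, with $W$ finite, and that $U(W_n)\to U(W)$ in $L^1$. Suppose also that
\[
\limsup_{n,k\to\infty}E[U(W^{\psi^{n,k}})]\le E[U(W)]
\]
for every family of strategies $\psi^{n,k}$ with $G^{\psi^{n,k}}\ge G^n\wedge G^k$. Then $\phi^n$ converges to a strategy $\phi$ with $W^\phi=W$.
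\end{lemma}

\begin{proof}
Fix $\eps>0$. Let $\tau=\inf\{t:G^n_t-G^k_t\ge\eps\}$ and $\psi^{n,k}=\phi^n\oplus_\tau\phi^k$. Its gains equal $G^n$ before $\tau$ and $G^k+\eps$ afterwards. Since $U(W_n\wedge W_k)\to U(W)$ in $L^1$, the hypothesis gives
\[
E\Big[1_{\{\tau\le T\}}\big(U(W_n\wedge W_k+\eps)-U(W_n\wedge W_k)\big)\Big]\longrightarrow0.
\]
The difference of utilities converges in probability to a strictly positive limit, so $\PP(\tau\le T)\to0$. By symmetry, $D=G^n-G^k$ tends to zero uniformly in probability.

Let $\tau'\le T$ be the first time at which $|D|$ reaches $\eps$ or $\int_0^\cdot|\theta|^2dt$ reaches $j$. With $h=\phi^n-\phi^k$ we have $2|Dh^{tr}\theta|\le\frac12|h|^2+2D^2|\theta|^2$. It\^o's formula for $D^2$ and localization give
\[
E\int_0^{\tau'}|h_t|^2dt\le2\eps^2(1+2j).
\]
Let $n,k\to\infty$, then $\eps\to0$, then $j\to\infty$. We obtain $\int_0^T|h_t|^2dt\to0$ in probability, and completeness finishes the proof.
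\end{proof}

\begin{lemma}\label{lem:foc}
Under Assumption \ref{ass}, every optimal strategy $\phi$ is the strategy of a regular solution, and $V'(x)=M_0$.
\end{lemma}

\begin{proof}
Write $X=X^\phi$, $W=W^\phi$ and $\eta=U'(W)$. Let $\phi^n\in\A_0$ approximate $\phi$, with wealth $X^n$ and net position $W_n$. By concavity,
\begin{equation}\label{small}
E[\eta(W_n-W)^-]\le E|U(W_n)-U(W)|\longrightarrow0.
\end{equation}

\emph{Step 1: the variational inequality.} Let $\psi\in\A_0$, $c\in\R$, $0<h\le1$ and $\zeta=W^\psi+c-W$. Started from $x+hc$, the strategy $(1-h)\phi^n+h\psi$ has utility at least $(1-h)U(W_n)+hU(W^\psi+c)$. This lower bound converges in $L^1$, so Fatou's lemma gives $E[U(W+h\zeta)]\le V(x+hc)$. The quotient $(U(W+h\zeta)-U(W))/h$ is integrable for $h=1$ and increases to $\eta\zeta$ as $h\downarrow0$. Hence $\eta\zeta\in L^1$ and
\begin{equation}\label{dir}
E[\eta(W^\psi+c-W)]\le\lim_{h\downarrow0}\frac{V(x+hc)-V(x)}h<\infty.
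\end{equation}
The cases $c=0$ and $c=1$ show that $\eta\in L^1$ and
\begin{equation}\label{vi}
\eta(W^\psi-W)\in L^1,\qquad E[\eta(W^\psi-W)]\le0\qquad\text{for all }\psi\in\A_0.
\end{equation}
Taking $\psi=\phi^n$ and $c=\pm1$ in (\ref{dir}) and using (\ref{small}), we get $V'_-(x)\le E[\eta]\le V'_+(x)$. As $V$ is concave, $V'(x)=E[\eta]$.

\emph{Step 2: the projection formula.} Write $M_t=E_t[\eta]=M_0\mathcal E_t(\int q^{tr}dB)$, and put $\nu=\theta+q$ and $d\Q=(\eta/M_0)\,d\PP$. The process $\psi=\Proj_K(\phi+\nu)$ is a strategy. The projection inequality gives
\begin{equation}\label{proj}
|\psi-\phi|^2\le(\psi-\phi)^{tr}\nu.
\end{equation}
Let $D=X^\psi-X$, and let $\tau\le T$ be the first time at which $|D|$ or $\int_0^\cdot|\psi-\phi|^2dt$ reaches $j$. Put $\tau_n=\tau\wedge\inf\{t:|X^n_t-X_t|\ge1\}$. The wealth of $\psi\oplus_{\tau_n}\phi^n$ stays within $j+1$ of $X^n$, so this strategy lies in $\A_0$ by (\ref{stable}). Its net position is $W_n+\zeta_n$, where $|\zeta_n|\le j+1$ and $\zeta_n\to D_\tau$ in probability. By (\ref{vi}) and (\ref{small}), $E[\eta D_\tau]\le0$. Girsanov's theorem and (\ref{proj}) now give
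\[
0\ge E^\Q[D_\tau]=E^\Q\int_0^\tau(\psi-\phi)^{tr}\nu\,dt\ge E^\Q\int_0^\tau|\psi-\phi|^2dt.
\]
Letting $j\to\infty$ yields $\psi=\phi$. By (\ref{normal}) and Lemma \ref{lem:M}, $M$ defines a solution of (\ref{fbsde}).

\emph{Step 3: regularity.} Now let $\psi\in\A_0$ be arbitrary and $D=X^\psi-X$. Fix $t$ and a set $\Gamma\in\mathcal F_t$ on which $D_t$ is bounded. Let $\tau_n=t$ on $\Gamma_n=\Gamma\cap\{|X^n_t-X_t|\le1\}$, and $\tau_n=\infty$ elsewhere. By (\ref{stable}), $\phi^n\oplus_{\tau_n}\psi\in\A_0$. For this strategy (\ref{vi}) reads
\[
E\big[\eta(W_n-W)1_{\Gamma_n^c}\big]+E\big[\eta(D_T-D_t+X^n_t-X_t)1_{\Gamma_n}\big]\le0.
\]
By (\ref{small}) and dominated convergence, $E[\eta(D_T-D_t)1_\Gamma]\le0$. Thus $M_tD_t\ge E_t[\eta D_T]$, and by continuity this holds for all $t$ simultaneously. Hence $MD^-$ is of Class (D), as is the martingale $M$.
\end{proof}

\subsection{Necessity of the elasticity condition}

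\begin{theorem}\label{thm:sharp}
Let $U$ be a utility function that violates (\ref{E}). Then there are a market with one stock and $\mathcal C=\R$, a payoff $F$ and a capital $x$ such that $0\in\A_0$ and (\ref{FE}) holds, but no optimal strategy exists. If $U$ is bounded above, one can take $\theta=0$ and constant volatility.
\end{theorem}

\begin{proof}
\emph{Step 1: a criterion.} We will construct a market, $F$ and $x\ne0$ such that, with $\eta=U'(-F)$:
\begin{itemize}
\item[(1)] $E[\rho(-F)]<\infty$ and $0\in\A_0$;
\item[(2)] all gains processes are local martingales under $d\Q=\eta\,d\PP/E[\eta]$;
\item[(3)] $V(x)\ge E[U(-F)]+xE[\eta]$.
\end{itemize}
This is enough. By (2), $E[\eta G^\phi_T]\le0$ for $\phi\in\A_b$. Since $\tU(\eta)-\eta F=U(-F)$, condition (\ref{FE}) holds. By (3), every $\phi\in\A_0$ satisfies
\[
E\big[U(-F)+\eta X^\phi_T-U(X^\phi_T-F)\big]\le V(x)-E[U(W^\phi)].
\]
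The integrand is nonnegative and vanishes only where $X^\phi_T=0$. By Fatou's lemma, an optimal strategy would have terminal wealth $0$. Then $V(x)=E[U(-F)]$. But concavity and (2) show that (3) is an equality, which contradicts $x\neq0$.

\emph{Step 2: intervals on which $U$ is almost affine.} The ratio $\rho(a)/\rho(b)$ is unbounded over the pairs in (\ref{E}). Take such a pair with ratio at least $4^{k^2}$, and divide the interval between $a$ and $b$ into $k$ pieces with equal increments of $\ln U'$. One piece has endpoints $a_k,b_k$ with
\[
2^{-1/k}\le U'(a_k)/U'(b_k)\le2^{1/k},\qquad\rho(a_k)\ge4^k\rho(b_k).
\]
Since $\rho(a_k)\le2\rho(b_k)+2U'(b_k)|a_k-b_k|$, we get
\begin{equation}\label{long}
U'(b_k)|a_k-b_k|\ge4^{k-1}\rho(b_k),
\end{equation}
and in particular $|a_k-b_k|\to\infty$. Also $|U(a_k)|\ge(4^k-2)\rho(b_k)>|U(b_k)|$, so $U(a_k)$ has the sign of $a_k-b_k$. We restrict $k$ to an infinite set on which this sign is constant. Then $U(a_k)$, $a_k$ and $b_k$ all tend to infinity with that sign.

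\emph{Step 3: the case $a_k<b_k$.} This is the only case if $U$ is bounded above. Take $m=2$, $\sigma=(1,0)$ and $\theta=0$. Put $P_k=2^{-k}U'(b_k)/\rho(b_k)$ and $b'_k=2/P_k$. Since $\rho(w)/w\to0$ as $w\to\infty$, we can thin out the indices so that $\sum P_k\rho(b'_k)<\infty$ and $U'(b_k')<1<U'(b_k)$. Define $\lambda_k\in(0,1)$ by
\[
\lambda_kU'(b_k)+(1-\lambda_k)U'(b'_k)=1.
\]
Choose disjoint events $\Omega_k$ of probability $P_k$ determined by $B^1_{T/2}$, and events $\Lambda_k$ of probability $\lambda_k$ determined by $B^2_T-B^2_{T/2}$. Let $-F$ equal $b_k$ on $\Omega_k\cap\Lambda_k$, $b'_k$ on $\Omega_k\setminus\Lambda_k$, and $I(1)$ elsewhere.

We have $P_k\lambda_k\rho(b_k)\le2^{-k}$, so $E[\rho(-F)]<\infty$. For each $c>0$, $U'(-F-c)\le2\eta+C$, because $b_k-c\ge a_k$ for large $k$. This gives (1). The martingale $E_t[\eta]$ equals $1$ up to $T/2$ and is then a stochastic integral with respect to $B^2$. This gives (2).

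From $x=-1$, the terminal wealth $-1_{\Omega_k}/P_k$ is attained with bounded gains. By (\ref{long}), $1/P_k\le b_k-a_k$ for $k\ge2$. Its expected utility is therefore at least
\[
E[U(-F)]-\lambda_kU'(a_k)-U'(1/P_k)\ge E[U(-F)]-2^{1/k}-U'(1/P_k).
\]
Letting $k\to\infty$ gives (3).

\emph{Step 4: the case $a_k>b_k$.} This construction is of the type used in \cite{KS,S01}. Take $m=1$ and $\sigma=1$. Partition $\Omega$ into events $\Omega_k\in\mathcal F_T$ with probabilities proportional to $2^{-k}/\rho(b_k)$, and let $-F=b_k$ on $\Omega_k$. Then $E[\rho(-F)]<\infty$ and $-F$ is bounded below, so (1) holds. Define $\theta$ by $E_t[\eta]=E[\eta]\,\mathcal E_t(-\int\theta\,dB)$. Then (2) holds and the market is complete.

From $x=1$, the terminal wealth $1_{\Omega_k}/\Q(\Omega_k)$ is attained with bounded gains. By (\ref{long}), $1/\Q(\Omega_k)\le a_k-b_k$ for large $k$. Its expected utility is then at least $E[U(-F)]+2^{-1/k}E[\eta]$, and (3) follows.
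\end{proof}

\begin{remark}
Condition (\ref{E}) is strictly stronger than (\ref{RAE}). Choose a utility function, bounded above, with $k!\le U'(-s)\le2\,k!$ for $s\in[2^k+1,2^{k+1}]$ and $k\ge2$. As $s\to\infty$ we have $U'(-s/4)=o(U'(-s))$. Hence $|U(-s)|\le(\frac34+o(1))\,sU'(-s)$, and (\ref{RAE}) holds. For $a=-2^{k+1}$ and $b=-2^k-1$, however, $|U(a)|$ is of order $2^kk!$ and $\rho(b)=O(2^k(k-1)!)$. So (\ref{E}) fails, and (\ref{super}) cannot be replaced by Assumption \ref{ass} in the last statement of Theorem \ref{thm:main}.
\end{remark}

\subsection{A convex dual representation}\label{sec:dual}
For $\Q\sim\PP$ with density process $L^\Q=\mathcal E(\int q^{tr}dB)$, define as in \cite{CK} the penalty
\[
A^\Q_t=\int_0^t\delta_s(\theta_s+q_s)\,ds.
\]
Let $\mathcal Q$ be the set of $\Q\sim\PP$ such that $E^\Q[A_T^\Q]<\infty$ and $(\tU(yL^\Q_T)-yL^\Q_TF)^+\in L^1$ for some $y>0$. Let $\A_S(x)$ be the set of strategies $\phi$ for which $X^\phi-A^\Q$ is a $\Q$-supermartingale for every $\Q\in\mathcal Q$. This is the constrained version of the class of \cite{S03}.

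\begin{theorem}\label{thm:dual}
Assume either set of hypotheses of Theorem \ref{thm:main}.

(i) If $\mathcal Q\ne\emptyset$, then (\ref{FE}) holds and $\A_b\cup\A(x)\subset\A_S(x)$.

(ii) If $0\in\A_0$, then (\ref{FE}) is equivalent to $\mathcal Q\neq\emptyset$. In that case $\phi^\star$ is the unique maximizer of expected utility in $\A_S(x)$, and
\begin{equation}\label{dual}
V(x)=\min_{y>0,\ \Q\in\mathcal Q}\Big\{E\big[\tU(yL^\Q_T)-yL^\Q_TF\big]+y\big(x+E^\Q[A^\Q_T]\big)\Big\}.
\end{equation}
The minimum is attained at $y=M_0$ and $d\Q^\star=(M_T/M_0)\,d\PP$.
\end{theorem}

\begin{proof}
(i) Let $\Q\in\mathcal Q$, and put $\eta=yL_T^\Q$ and $A=A^\Q$. For any strategy, $X^\phi-A$ is a local $\Q$-supermartingale. If $\phi\in\A_b$, it is bounded below by $-C-A_T$, so it is a supermartingale. Thus $E^\Q[G^\phi_T]\le E^\Q[A_T]$, which gives (\ref{FE}). With Fenchel's inequality it also gives ``$\le$'' in (\ref{dual}).

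Let $\phi\in\A(x)$, with approximating wealths $X^n$ and net positions $W_n$. Fenchel's inequality gives
\[
\eta(X^n_T)^-\le U(W_n)^-+(\tU(\eta)-\eta F)^+,
\]
so $(X^n_T)^-\to(X^\phi_T)^-$ in $L^1(\Q)$. Pass to the limit in $X^n_t-A_t\ge-E^\Q_t[(X^n_T)^-+A_T]$. Then $X^\phi-A$ dominates a $\Q$-martingale, so it is a supermartingale.

(ii) Assume (\ref{FE}). Let $X=X^{\phi^\star}$ and $A=A^{\Q^\star}$. Regularity with $\psi=0$ shows that $X$ is a $\Q^\star$-submartingale. By (\ref{foc}), $X-A$ is a local $\Q^\star$-martingale. Localization gives $E^{\Q^\star}[A_T]\le E^{\Q^\star}[X_T]-x<\infty$. Moreover,
\[
\tU(M_T)-M_TF=U(W^{\phi^\star})-M_TX_T\in L^1.
\]
So $\Q^\star\in\mathcal Q$. By (i), $X-A$ is a $\Q^\star$-supermartingale. Its terminal expectation is at least $x$, so it is a martingale. The last display now gives equality in (\ref{dual}).

For $\psi\in\A_S(x)$, the process $X^\psi-X$ is therefore a $\Q^\star$-supermartingale starting at zero. The inequality $U(W^\psi)\le U(W^{\phi^\star})+M_T(X_T^\psi-X_T)$ gives $E[U(W^\psi)]\le V(x)$. Equality forces $X^\psi_T=X_T$, and then $X^\psi=X$.
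\end{proof}

\begin{remark}\label{rem:theta}
Suppose that $\theta$ is bounded, and let $d\Q^\theta=\mathcal E_T(-\int\theta^{tr}dB)\,d\PP$. \emph{If $E^{\Q^\theta}[F^-]<\infty$, then $\Q^\theta\in\mathcal Q$, so (\ref{FE}) holds.} Indeed, the penalty vanishes. Also (\ref{rae}) gives $y|\tU'(y)|\le(c_1+1)(1+|\tU(y)|)$, so $\tU$ grows at most polynomially in $y$ and $1/y$. The density has all positive and negative moments.
\end{remark}

\begin{corollary}\label{cor:exp}
Let $U(w)=-e^{-\alpha w}$, and suppose that $V(0)>-\infty$ and (\ref{FE}) holds. Then the BSDE with terminal value $F$ and generator (\ref{driver}) has a solution $(Y,Z)$ such that
\[
V(x)=-e^{-\alpha(x-Y_0)},\qquad \phi^\star_t=\Proj_{K_t}(Z_t+\theta_t/\alpha).
\]
The strategy $\phi^\star$ also belongs to, and is optimal in, the admissible set of \cite{HLT}, which consists of the $\psi$ for which $e^{-\alpha(X^\psi-Y)}$ is of Class (D).
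\end{corollary}

\begin{proof}
Take the regular solution. Here $(Y,Z)$ does not depend on $x$, and $V(x)=-E[M_T]/\alpha=-M_0/\alpha$. For any $\psi$, the process $X^\psi-X$ is a local $\Q^\star$-supermartingale. Hence $e^{-\alpha(X^\psi-Y)}=Me^{-\alpha(X^\psi-X)}/\alpha$ is a local $\PP$-submartingale. It is a submartingale if it is of Class (D), and a martingale if $\psi=\phi^\star$.
\end{proof}

\subsection{Exponentially integrable payoffs}
Under (\ref{HLT}), the regular solution can be recognized from $Y$ alone. Write $Y^\pm_\star=\sup_tY_t^\pm$.

\begin{theorem}\label{thm:space}
Suppose that $0<\beta\le-U''/U'\le\alpha$, that $\theta$ is bounded, and that $F$ satisfies (\ref{HLT}). Then (\ref{fbsde}) has exactly one solution with
\begin{equation}\label{space}
E\big[e^{p\alpha Y^+_\star}+e^{\eps Y^-_\star}\big]<\infty,
\end{equation}
and it is the regular solution.
\end{theorem}

\begin{proof}
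The utility is bounded above, and we normalize $U(\infty)=0$. Integration gives $U'/\alpha\le-U\le U'/\beta$. Hence (\ref{E}) holds and $0\in\A_0$. By Remark \ref{rem:theta}, the regular solution exists.

\emph{Step 1: the regular solution satisfies (\ref{space}).} Let $W=X_T-F$ and $e_t=U^{-1}(E_t[U(W)])$. Both $-U(e_t)$ and $-U(X_t-Y_t)$ lie in $[M_t/\alpha,M_t/\beta]$. Since $\ln(-U)$ has slope at most $-\beta$, we get $|e_t-(X_t-Y_t)|\le C$.

As in Pratt's comparison \cite{P}, $U$ is an increasing convex function of $-e^{-\alpha w}$ and an increasing concave function of $-e^{-\beta w}$. We have $U(X_t-F)\le U(W)+M_T(X_t-X_T)$, and $X$ is a $\Q^\star$-submartingale. Jensen's inequality gives
\[
e_t\ge U^{-1}\big(E_t[U(X_t-F)]\big)\ge X_t-\tfrac1\alpha\ln E_t[e^{\alpha F}].
\]
By Theorem \ref{thm:dual}(i), $X$ is a $\Q^\theta$-supermartingale. Jensen's inequality under $\PP$ and then under $\Q^\theta$ gives
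\[
e_t\le-\tfrac1\beta\ln E_t[e^{-\beta W}]\le E_t^{\Q^\theta}[W]+\tfrac{T}{2\beta}\|\theta\|_\infty^2\le X_t+E_t^{\Q^\theta}[F^-]+C.
\]
Consequently $e^{\alpha Y_t^+}\le CE_t[e^{\alpha F^+}]$. By the Jensen and Cauchy--Schwarz inequalities, also $e^{\eps Y_t^-}\le C(E_t[e^{\eps F^-/2}])^2$. Doob's inequality yields (\ref{space}).

\emph{Step 2: finite entropy.} This step follows \cite{DHR,HLT}. Take any solution satisfying (\ref{space}). The bounds on risk aversion give
\begin{equation}\label{I}
-I(y)\le C+\frac{\ln^+y}\beta,\qquad yI(y)^+\le C,\qquad yI(y)\le C(1+y)-\frac{y\ln^+y}\alpha.
\end{equation}
We also use
\begin{equation}\label{young}
\lambda yz\le y\ln^+y+e^{\lambda z},\qquad y,\lambda>0,\ z\in\R.
\end{equation}
By Lemma \ref{lem:M} with $\psi=0$, the process $MX=MY+MI(M)$ is a local submartingale. Let $\tau$ be a stopping time up to which $M$, $X$ and $Y$ are bounded. By (\ref{I}), and (\ref{young}) with $\lambda=p\alpha$,
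\[
M_0x\le E[M_\tau X_\tau]\le C-\frac1\alpha\Big(1-\frac1p\Big)E[M_\tau\ln^+M_\tau],
\]
with $C$ independent of $\tau$. So $M$ is a martingale and $E[M_T\ln^+M_T]<\infty$. Doob's $L\log L$ inequality gives $\sup_tM_t\in L^1$.

\emph{Step 3: uniqueness.} Let $(\bar X,\bar Y,\bar Z)$, with martingale $\bar M$, be another solution satisfying (\ref{space}). By (\ref{I}),
\[
M_t(X_t-\bar X_t)^+\le C+M_t\zeta_t,\qquad \zeta_t=C+\sup_{s\le t}\big(Y_s^++\bar Y_s^-+\beta^{-1}\ln^+\bar M_s\big).
\]
The variable $\zeta_T$ has an exponential moment, so $M_T\zeta_T\in L^1$ by (\ref{young}). Also $M_t\zeta_t\le E_t[M_T\zeta_T]$. Hence $M(\bar X-X)$ is a supermartingale, and by symmetry so is $\bar M(X-\bar X)$. Adding the two gives
\[
E\big[\big(U'(X_T-F)-U'(\bar X_T-F)\big)(\bar X_T-X_T)\big]\le0.
\]
As $U'$ is strictly decreasing, $X_T=\bar X_T$. Then $M=\bar M$, and the supermartingale $M(\bar X-X)$ vanishes. So the solutions agree.
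\end{proof}

For $\beta=\alpha$, this identifies the solution of \cite{HLT} with the regular one. Thus Corollary \ref{cor:exp} contains \cite[Theorem 4.2]{HLT}.

\section{Utility indifference valuation}\label{sec:price}

In this section $U(w)=-e^{-\alpha w}$ and, as in \cite[Chapter 5]{HLT}, $\theta$ is bounded. The set $K$ need not be a cone. The indifference price of $F$ is
\[
C_0^\alpha(F)=Y^\alpha_0(F)-Y^\alpha_0(0),\qquad\text{where}\quad Y_0^\alpha(F)=\frac1\alpha\ln\inf_{\phi\in\A_b}E\big[e^{\alpha(F-G^\phi_T)}\big].
\]
By Section \ref{sec:main}, this is the price of \cite{HLT} whenever (\ref{HLT}) holds.

Let $H(\Q)=E[L^\Q_T\ln L_T^\Q]$, and let $\mathcal Q_K$ be the set of $\Q\sim\PP$ with $H(\Q)+E^\Q[A^\Q_T]<\infty$. If $E[e^{2\alpha|F|}]<\infty$, then $\mathcal Q=\mathcal Q_K$ by (\ref{young}). Minimizing over $y$ in (\ref{dual}) gives
\begin{equation}\label{expdual}
Y_0^\alpha(F)=\max_{\Q\in\mathcal Q_K}\Big\{E^\Q[F-A^\Q_T]-\frac1\alpha H(\Q)\Big\}.
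\end{equation}

\subsection{Asymptotics as $\alpha\to0$}
The sets $K_t/n$ decrease to the recession cone $K^\infty_t=\bigcap_nK_t/n$, and $\Proj_{K_t/n}(z)\to\Proj_{K_t^\infty}(z)$ for every $z$. So $K^\infty$ is again a constraint in the sense of Section \ref{sec:model}. Let $\Q^0$ be the measure $\Q^\star$ for this constraint, zero payoff and $\alpha=1$. The support function of a cone takes only the values $0$ and $\infty$. Hence, by (\ref{expdual}), $\Q^0$ minimizes $H$ over $\mathcal Q_{K^\infty}\supset\mathcal Q_K$.

\begin{theorem}\label{thm:zero}
If $E[e^{\eps|F|}]<\infty$ for some $\eps>0$, then $\lim_{\alpha\to0}C^\alpha_0(F)=E^{\Q^0}[F]$.
\end{theorem}

For a bounded constraint set, $\Q^0=\PP$. For a cone we recover the limit found in \cite{HLT}, where $F$ is bounded below and has all exponential moments.

\begin{proof}
For $\alpha\le\eps/2$, let $\Q^{\alpha,F}$ and $\Q^{\alpha,0}$ attain (\ref{expdual}) for the payoffs $F$ and $0$. Using each measure in the other problem gives
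\[
E^{\Q^{\alpha,0}}[F]\le C^\alpha_0(F)\le E^{\Q^{\alpha,F}}[F].
\]
Let $\Q^\alpha$ denote either family. We show that $E^{\Q^\alpha}[F]\to E^{\Q^0}[F]$ along any sequence $\alpha\to0$. For $\Q\in\mathcal Q_K$, optimality and (\ref{young}) give
\[
H(\Q^\alpha)\le H(\Q)+\alpha E^\Q\big[A_T^\Q+|F|\big]+\frac\alpha\eps\big(H(\Q^\alpha)+C\big).
\]
By Lemma \ref{lem:recession} below, $H(\Q^\alpha)\to H(\Q^0)$.

Let $G^0$ be the optimal gains in the problem defining $\Q^0$. Then $\ln L^{\Q^0}_T=H(\Q^0)-G^0_T$, and $E^{\Q^\alpha}[G^0_T]\le0$ by Theorem \ref{thm:dual}(i) for $K^\infty$. This gives Csisz\'ar's inequality \cite{C},
\[
E^{\Q^\alpha}\Big[\ln\frac{d\Q^\alpha}{d\Q^0}\Big]\le H(\Q^\alpha)-H(\Q^0)\longrightarrow0.
\]
By Pinsker's inequality the densities $L^{\Q^\alpha}_T$ converge in $L^1$ to $L_T^{\Q^0}$. The entropies converge too, so by Scheff\'e's lemma the variables $L^{\Q^\alpha}_T\ln^+L^{\Q^\alpha}_T$ are uniformly integrable. By (\ref{young}), so are the variables $L_T^{\Q^\alpha}F$, and the claim follows.
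\end{proof}

\begin{lemma}\label{lem:recession}
We have $\inf_{\Q\in\mathcal Q_K}H(\Q)=H(\Q^0)$.
\end{lemma}

\begin{proof}
Only ``$\le$'' needs proof. Write $L^{\Q^0}=\mathcal E(\int(\nu-\theta)^{tr}dB)$. The penalty of $\Q^0$ for $K^\infty$ vanishes, so $\Proj_{K^\infty}(\nu)=0$. Put $\nu^n=\nu-\Proj_{K/n}(\nu)$. Then $|\nu^n|\le|\nu|$ and $\nu^n\to\nu$ pointwise. By (\ref{normal}),
\[
\delta(\nu^n)=\Proj_K(n\nu)^{tr}\nu^n\le n|\nu|^2.
\]
Let $\tau_j\le T$ be the first time at which $\int_0^\cdot|\nu|^2dt$ reaches $j$. Let $\Q^{j,n}$ and $\Q^j$ correspond to $q=\nu^n1_{[0,\tau_j]}-\theta$ and $q=\nu1_{[0,\tau_j]}-\theta$.

For fixed $j$, the integrals $\int_0^T|q|^2dt$ are bounded by a constant independent of $n$. Hence $\Q^{j,n}\in\mathcal Q_K$, and its density converges in $L^1$ to that of $\Q^j$. The formula $H(\Q)=\frac12E^\Q\int_0^T|q|^2dt$ gives $H(\Q^{j,n})\to H(\Q^j)$. Finally $\Q^j=\Q^0$ on $\mathcal F_{\tau_j}$, so
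\[
H(\Q^j)\le H(\Q^0)+\tfrac T2\|\theta\|^2_\infty\,\Q^0(\tau_j<T).
\]
Let $j\to\infty$.
\end{proof}

\subsection{Asymptotics as $\alpha\to\infty$}
The superreplication price under the constraint is
\[
\Pi(F)=\inf\{z\in\R:\ z+G^\phi_T\ge F\text{ for some }\phi\in\A_b\},\qquad\inf\emptyset=\infty.
\]

\begin{theorem}\label{thm:infty}
If $F$ is bounded below, then $\lim_{\alpha\to\infty}C^\alpha_0(F)=\Pi(F)$, whether finite or not.
\end{theorem}

\begin{proof}
Let $F\ge-c$ with $c\ge0$. By (\ref{expdual}), $-H(\Q^\theta)/\alpha\le Y_0^\alpha(0)\le0$. By Jensen's inequality, $Y_0^\alpha(F)$ increases with $\alpha$. Its limit $y$ satisfies $-c\le y\le\Pi(F)$. It remains to superreplicate $F$ from $y$ when $y<\infty$. Consider the decreasing convex sets of strategies
\[
\mathcal B_n=\Big\{\phi:\ y+G^\phi\ge-c-1,\quad E^{\Q^\theta}\big[(F\wedge n-y-G^\phi_T)^+\big]\le1/n\Big\}.
\]

We first show that they are not empty. Choose $\psi^\alpha\in\A_b$, with gains $G^\alpha$, such that $E[e^{\alpha(F-y-G^\alpha_T)}]\le2$. The shortfall $R_\alpha=(F-y-G^\alpha_T)^+$ satisfies $E[R_\alpha^2]\le4/\alpha^2$, so $E^{\Q^\theta}[R_\alpha]\to0$. The $\Q^\theta$-submartingale $(c+y+G^\alpha)^-$ has terminal value at most $R_\alpha$. By Doob's inequality it reaches $1$ with $\Q^\theta$-probability at most $E^{\Q^\theta}[R_\alpha]$. Stopping $\psi^\alpha$ at that time gives an element of $\mathcal B_n$ when $\alpha$ is large.

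The numbers $s_n=\inf_{\phi\in\mathcal B_n}E[e^{-G^\phi_T}]$ increase to a finite limit $s$. Choose $\phi^n\in\mathcal B_n$, with gains $G^n$, such that $E[e^{-G^n_T}]\le s_n+1/n$. The midpoint of $\phi^n$ and $\phi^k$ lies in $\mathcal B_{n\wedge k}$, so
\[
E\big[(e^{-G^n_T/2}-e^{-G^k_T/2})^2\big]\le s_n+s_k-2s_{n\wedge k}+\tfrac1n+\tfrac1k\longrightarrow0.
\]
Thus $G^n_T$ converges in probability to some $\xi$ with values in $(-\infty,\infty]$, and $E[e^{-\xi}]=s$. Fatou's lemma gives $E^{\Q^\theta}[\xi]\le0$, so $\xi$ is finite, and it also gives $y+\xi\ge F$.

For $n,k\ge2j$, any strategy with gains at least $G^n\wedge G^k$ lies in $\mathcal B_j$. So Lemma \ref{lem:switch} applies with $U(w)=-e^{-w}$, zero capital and zero payoff. The limit $\phi$ of $(\phi^n)$ satisfies $y+G^\phi\ge-c-1$ and $y+G_T^\phi\ge F$.
\end{proof}

\section{Conclusions}\label{sec:end}

For closed convex constraints and utilities on the real line, the finite entropy condition decides whether an optimal strategy exists, and the FBSDE (\ref{fbsde}) describes that strategy. This holds for all markets and all payoffs satisfying Assumption \ref{ass} if and only if the utility satisfies (\ref{E}). Three questions lie outside our results.

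(i) We use convexity of the constraint to average strategies. The nonconvex sets allowed in \cite{HIM} for bounded data are not covered.

(ii) For utilities on a half-line, the optimal marginal utility need not be a martingale \cite{KS}. A different notion of regular solution would be needed.

(iii) Section \ref{sec:price} keeps the bounded market price of risk of \cite{HLT}. We have not identified the two limits for unbounded $\theta$.

\begin{thebibliography}{99}

\bibitem{BC11} Biagini, S. and \v Cern\'y, A. (2011). Admissible strategies in semimartingale portfolio selection. {\it SIAM J. Control Optim.} {\bf 49} 42--72.

\bibitem{BC20} Biagini, S. and \v Cern\'y, A. (2020). Convex duality and Orlicz spaces in expected utility maximization. {\it Math. Finance} {\bf 30} 85--127.

\bibitem{BFG} Biagini, S., Frittelli, M. and Grasselli, M. (2011). Indifference price with general semimartingales. {\it Math. Finance} {\bf 21} 423--446.

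\bibitem{BH} Briand, P. and Hu, Y. (2008). Quadratic BSDEs with convex generators and unbounded terminal conditions. {\it Probab. Theory Related Fields} {\bf 141} 543--567.

\bibitem{C} Csisz\'ar, I. (1975). $I$-divergence geometry of probability distributions and minimization problems. {\it Ann. Probab.} {\bf 3} 146--158.

\bibitem{CK} Cvitani\'c, J. and Karatzas, I. (1992). Convex duality in constrained portfolio optimization. {\it Ann. Appl. Probab.} {\bf 2} 767--818.

\bibitem{DGR} Delbaen, F., Grandits, P., Rheinl\"ander, T., Samperi, D., Schweizer, M. and Stricker, C. (2002). Exponential hedging and entropic penalties. {\it Math. Finance} {\bf 12} 99--123.

\bibitem{DHR} Delbaen, F., Hu, Y. and Richou, A. (2011). On the uniqueness of solutions to quadratic BSDEs with convex generators and unbounded terminal conditions. {\it Ann. Inst. Henri Poincar\'e Probab. Stat.} {\bf 47} 559--574.

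\bibitem{DHR2} Delbaen, F., Hu, Y. and Richou, A. (2015). On the uniqueness of solutions to quadratic BSDEs with convex generators and unbounded terminal conditions: the critical case. {\it Discrete Contin. Dyn. Syst.} {\bf 35} 5273--5283.

\bibitem{DS} Delbaen, F. and Schachermayer, W. (1994). A general version of the fundamental theorem of asset pricing. {\it Math. Ann.} {\bf 300} 463--520.

\bibitem{FI} Fromm, A. and Imkeller, P. (2020). Utility maximization via decoupling fields. {\it Ann. Appl. Probab.} {\bf 30} 2665--2694.

\bibitem{HHIRZ} Horst, U., Hu, Y., Imkeller, P., R\'eveillac, A. and Zhang, J. (2014). Forward-backward systems for expected utility maximization. {\it Stochastic Process. Appl.} {\bf 124} 1813--1848.

\bibitem{HIM} Hu, Y., Imkeller, P. and M\"uller, M. (2005). Utility maximization in incomplete markets. {\it Ann. Appl. Probab.} {\bf 15} 1691--1712.

\bibitem{HLT} Hu, Y., Liang, G. and Tang, S. Utility maximization in constrained and unbounded financial markets: Applications to indifference valuation, regime switching, consumption and Epstein-Zin recursive utility. {\it arXiv:1707.00199}.

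\bibitem{KS} Kramkov, D. and Schachermayer, W. (1999). The asymptotic elasticity of utility functions and optimal investment in incomplete markets. {\it Ann. Appl. Probab.} {\bf 9} 904--950.

\bibitem{LZ} Larsen, K. and \v Zitkovi\'c, G. (2013). On utility maximization under convex portfolio constraints. {\it Ann. Appl. Probab.} {\bf 23} 665--692.

\bibitem{MS} Mania, M. and Schweizer, M. (2005). Dynamic exponential utility indifference valuation. {\it Ann. Appl. Probab.} {\bf 15} 2113--2143.

\bibitem{OZ} Owen, M. P. and \v Zitkovi\'c, G. (2009). Optimal investment with an unbounded random endowment and utility-based pricing. {\it Math. Finance} {\bf 19} 129--159.

\bibitem{P} Pratt, J. W. (1964). Risk aversion in the small and in the large. {\it Econometrica} {\bf 32} 122--136.

\bibitem{R} R\'asonyi, M. (2018). On utility maximization without passing by the dual problem. {\it Stochastics} {\bf 90} 955--971.

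\bibitem{RE} Rouge, R. and El Karoui, N. (2000). Pricing via utility maximization and entropy. {\it Math. Finance} {\bf 10} 259--276.

\bibitem{S01} Schachermayer, W. (2001). Optimal investment in incomplete markets when wealth may become negative. {\it Ann. Appl. Probab.} {\bf 11} 694--734.

\bibitem{S03} Schachermayer, W. (2003). A super-martingale property of the optimal portfolio process. {\it Finance Stoch.} {\bf 7} 433--456.

\end{thebibliography}

\end{document}
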